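# The law of a single current from a rank-one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prolhac expressed the finite-time law of a single current in a stationary reversible Markov chain as a sum of real integrals. His proof reconstructs a meromorphic function on a hyperelliptic Riemann surface from its poles and zeros. We prove the same formula using one determinant identity, the spectral theorem and a real change of variable. The same identity proves his result for non-reversible chains, with the integrand and its constants in closed form. A three-state example then disproves his conjecture on the sign of those constants.

## 1. The theorem and its background

### Setting

Consider an irreducible continuous-time Markov chain on $\{1,\dots,n\}$, with rate $w_{kj}$ from $j$ to $k$. Its generator $M$ has off-diagonal entries $M_{kj}=w_{kj}$ and satisfies $\mathbf 1^\top M=0$. The chain starts in its stationary law $\rho$, so $M\rho=0$ and $\mathbf 1^\top\rho=1$. Put $D=\operatorname{diag}\rho$.

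Fix non-empty sets $S_{\rm out},S_{\rm in}\subset\{2,\dots,n\}$ with $w_{k1}>0$ for $k\in S_{\rm out}$ and $w_{1j}>0$ for $j\in S_{\rm in}$. The current $Q_t$ is the number of jumps $1\to S_{\rm out}$ minus the number of jumps $S_{\rm in}\to1$ up to time $t$. With $e_k$ the standard basis vectors, put

$$
a=\sum_{k\in S_{\rm out}}w_{k1}e_k,\qquad b=\sum_{j\in S_{\rm in}}w_{1j}e_j^\top,\qquad \alpha=\mathbf 1^\top a,\qquad \beta=\frac{b\rho}{\rho_1}.
$$

The tilted generator is

$$
M(g)=M+(g-1)\,ae_1^\top+(g^{-1}-1)\,e_1b .
$$

For $|g|=1$, the forward equation says that the vector with entries $\mathbb E[g^{Q_t};\text{ state }k\text{ at time }t]$ solves $\dot x=M(g)x$. Hence

$$
\mathbb E\,g^{Q_t}=\mathbf 1^\top e^{tM(g)}\rho. \tag{1}
$$

In $M(g)$, the factor $g$ occurs only in the first column and $g^{-1}$ only in the first row. So there are real polynomials $P_0,P_\pm$ with

$$
F(\lambda,g):=\det(\lambda-M(g))=P_0(\lambda)+gP_+(\lambda)+g^{-1}P_-(\lambda).
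$$

Here $P_0$ is monic of degree $n$ and $\deg P_\pm<n$. Define

$$
\Delta=P_0^2-4P_+P_-,\qquad M_\times=M+\alpha^{-1}(\alpha e_1-a)(\alpha e_1^\top-b),\qquad \chi(\lambda)=\det(\lambda-M_\times).
$$

The current is *reversible* if $S_{\rm in}=S_{\rm out}$ and $w_{kj}\rho_j=w_{jk}\rho_k$ for all $j\ne k$. In that case $\alpha=\beta$ and

$$
DM(g)^\top D^{-1}=M(g^{-1}). \tag{2}
$$

It follows that $P_+=P_-$, and we write $P$ for this polynomial.

**Theorem 1** (Prolhac [1, Proposition 1]). *Suppose that the current is reversible and that the zeros of $\Delta$ are simple. Then these zeros are real, say $\lambda_1<\dots<\lambda_{2n}$, and $0$ is a simple eigenvalue of $M_\times$. Let $\Lambda$ be the product of the other eigenvalues of $M_\times$, and put $s=\sqrt{-\Delta}$ where $\Delta\le0$. For all $t\ge0$ and $Q\in\mathbb Z$,*

$$
\mathbb P(Q_t=Q)=\sum_{\ell=1}^n\frac{(-1)^\ell}{\pi}\int_{\lambda_{2\ell-1}}^{\lambda_{2\ell}}
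\frac{s(\lambda)\,P(0)/P(\lambda)}{P_0(\lambda)-2P(\lambda)}\;
\frac{e^{t\lambda}\chi(\lambda)}{\lambda^2\Lambda}\;
\operatorname{Re}\!\left[\left(\frac{2P(\lambda)}{i s(\lambda)-P_0(\lambda)}\right)^{\!Q}\right]d\lambda . \tag{3}
$$

In the notation of [1], $n=\Omega$, $\alpha=w_{\rm out}$, $\beta=w^{\rm R}_{\rm in}$, and $s=s_\ell$ on the $\ell$-th interval.

### Previous work

Formula (3) is the main result of [1], and I know of no other proof of it. The proof in [1] uses the method of [2] and has four stages.

1. The probability is written as a contour integral on the Riemann surface $y^2=\Delta(\lambda)$, of genus $n-1$.
2. The poles of the integrand are counted with the Riemann–Hurwitz formula, and $2n-2$ missing zeros are located by two lemmas.
3. The integrand is reconstructed from its divisor, under auxiliary genericity assumptions (A3)–(A5).
4. These assumptions are relaxed by continuity, and the contour is collapsed onto the branch cuts.

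That the auxiliary assumptions hold generically is supported in [1] by numerics, but is not proved there.

The matrix $M_\times$ and the observation that $M(g)-M_\times$ has rank one are Prolhac's. He uses them to locate the missing zeros. He also notes that the cuts correspond to $|g|=1$. Step 2 below is the familiar band argument from the Floquet theory of periodic Jacobi matrices [3, Chapter 7]. Related work treats the long-time statistics of one edge current through the chain with that edge removed [4], and applies the Sherman–Morrison formula to transition counts during excursions [5].

### What is new

- **A short proof of Theorem 1 (Section 2).** The rank-one structure gives the whole Laplace transform of (1) at once, in equation (7), so nothing has to be reconstructed. The proof uses no Riemann surface, contour deformation or auxiliary genericity assumption. It also shows that $0$ is automatically a simple eigenvalue of $M_\times$, which is an extra proviso in [1].
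- **A closed form without reversibility (Section 3).** We reprove [1, Proposition 2] and the divisor of the integrand. We give the integrand in algebraic form, which [1] describes as a difficult problem. One polynomial division yields all the constants $c_\ell$ that the proposition leaves undetermined.
- **A counterexample (Section 4)** to the conjecture in [1] that every $c_\ell$ has the sign of the mean current.

No result of [1] or [2] is used.

## 2. Proof of Theorem 1

Throughout, $A=\operatorname{adj}(\lambda-M(g))$, $F_\lambda=\partial F/\partial\lambda$, and

$$
h=g+g^{-1}-2=(g-1)(1-g^{-1}).
$$

### Step 1. The resolvent

For $z\neq0$ put $u_z=ze_1-ga$ and $v_z=ze_1^\top-g^{-1}b$. The definition of $M(g)$ gives

$$
\mathbf 1^\top M(g)=(g-1)\,v_\alpha,\qquad M(g)\rho=\rho_1(g^{-1}-1)\,u_\beta. \tag{4}
$$

Expanding the product shows that

$$
K_z:=M(g)+z^{-1}u_zv_z \tag{5}
$$

does not depend on $g$. Taking $g=1$ gives $K_\alpha=M_\times$. Put $\chi_z(\lambda)=\det(\lambda-K_z)$. The rank-one determinant formula $\det(B-uv)=\det B-v\operatorname{adj}(B)\,u$ gives

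$$
v_zAu_z=z\,(F-\chi_z). \tag{6}
$$

So far reversibility has not been used. Now assume it, so that $\alpha=\beta$, and put $\kappa=\alpha\rho_1$. The resolvent $G=(\lambda-M(g))^{-1}=A/F$ satisfies

$$
\lambda^2G=\lambda+M(g)+M(g)\,G\,M(g).
$$

Multiply by $\mathbf 1^\top$ on the left and by $\rho$ on the right. By (4) and (6), the three terms on the right become $\lambda$, $\kappa h$ and $-\kappa h(1-\chi/F)$. Therefore

$$
\boxed{\ \mathbf 1^\top(\lambda-M(g))^{-1}\rho=\frac1\lambda+\frac{\kappa\,h\,\chi(\lambda)}{\lambda^2F(\lambda,g)}\ } \tag{7}
$$

### Step 2. Each eigenvalue sweeps out one interval

Let $g=e^{i\theta}$ with $0\le\theta\le\pi$. By (2), the matrix $H=D^{-1/2}M(g)D^{1/2}$ is Hermitian. Its eigenvalues $\mu_1(\theta)\le\dots\le\mu_n(\theta)$ are continuous in $\theta$.

Since $\Delta=F(\cdot,1)F(\cdot,-1)$, the zeros of $\Delta$ are the $2n$ real numbers $\mu_\ell(0),\mu_\ell(\pi)$. They are distinct by hypothesis. So $\{\Delta<0\}$ is the union of the intervals $I_\ell=(\lambda_{2\ell-1},\lambda_{2\ell})$.

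At $\lambda=\mu_\ell(\theta)$ we have $P_0+2P\cos\theta=0$. Here $P(\lambda)\ne0$, since otherwise $P_0(\lambda)=0$ too and $\lambda$ would be a multiple zero of $\Delta$. Thus

$$
\cos\theta=-\frac{P_0(\lambda)}{2P(\lambda)},\qquad \Delta(\lambda)=-4P(\lambda)^2\sin^2\theta. \tag{8}
$$

The first equation shows that $\mu_\ell$ is injective. The second shows that it maps $(0,\pi)$ into one of the intervals, and hence maps $0$ and $\pi$ to the two ends of that interval. Different $\ell$ give different ends, so they give different intervals. By the ordering, $\mu_\ell$ maps $(0,\pi)$ bijectively onto $I_\ell$.

The number $0$ is an eigenvalue of $M(1)$, so $P(0)\ne0$ and $0$ lies in no $I_\ell$. Hence, for $0<\theta<\pi$, the eigenvalues $\mu_\ell(\theta)$ are distinct and non-zero.

### Step 3. The spectral weights

Let $0<\theta<\pi$. Apply the spectral theorem to $H$ and the unit vector $D^{1/2}\mathbf 1$. With (1), this gives weights $r_\ell(\theta)\in[0,1]$ such that

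$$
\mathbb E\,e^{i\theta Q_t}=\sum_\ell r_\ell\,e^{t\mu_\ell},\qquad
\mathbf 1^\top(\lambda-M(g))^{-1}\rho=\sum_\ell\frac{r_\ell}{\lambda-\mu_\ell}. \tag{9}
$$

Comparing residues at $\lambda=\mu_\ell$ in (7) and (9) gives

$$
r_\ell=\frac{\kappa h\chi}{\lambda^2F_\lambda}\bigg|_{\lambda=\mu_\ell}. \tag{10}
$$

Next compare residues at $\lambda=0$. We have $\chi(0)=0$ because $\mathbf 1^\top M_\times=0$, and $F(0,g)=hP(0)$ because $F(0,1)=0$. As (9) has no pole at $0$, we get $1+\kappa\chi'(0)/P(0)=0$. So $0$ is a simple zero of $\chi$. Since $\chi'(0)=(-1)^{n-1}\Lambda$,

$$
(-1)^n\kappa=P(0)/\Lambda. \tag{11}
$$

### Step 4. Fourier inversion

The characteristic function in (9) is real, and therefore even in $\theta$. Hence

$$
\mathbb P(Q_t=Q)=\frac1\pi\sum_{\ell=1}^n\int_0^\pi r_\ell(\theta)\,e^{t\mu_\ell(\theta)}\cos(Q\theta)\,d\theta. \tag{12}
$$

In the $\ell$-th integral substitute $\lambda=\mu_\ell(\theta)\in I_\ell$. By (8), $\theta$ is a smooth function of $\lambda$, and

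$$
s=2|P|\sin\theta,\qquad h=-\frac{P_0+2P}{P}=\frac{s^2}{P\,(P_0-2P)},\qquad \frac{2P}{is-P_0}=e^{\pm i\theta}.
$$

The last equation identifies $\cos(Q\theta)$ with the real part in (3).

Differentiating $P_0+2P\cos\theta=0$ gives $F_\lambda=2P\sin\theta\,d\theta/d\lambda$. Also $F_\lambda=\prod_{j\ne\ell}(\mu_\ell-\mu_j)$ has sign $(-1)^{n-\ell}$. So $|d\theta/d\lambda|=(-1)^{n-\ell}F_\lambda/s$, and (10) and (11) give

$$
r_\ell\left|\frac{d\theta}{d\lambda}\right|
=(-1)^{n-\ell}\,\frac{\kappa h\chi}{\lambda^2s}
=(-1)^\ell\,\frac{s\,P(0)/P}{P_0-2P}\,\frac{\chi}{\lambda^2\Lambda}.
$$

This turns (12) into (3). The integrals converge absolutely because $0\le r_\ell\le1$. ∎

## 3. The non-reversible case

Now drop reversibility, and keep the assumption that $\Delta$ has simple zeros. In particular, neither $P_+$ nor $P_-$ vanishes identically.

### Statement

On the curve $F(\lambda,g)=0$ put

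$$
y=g\,\partial_gF=gP_+-g^{-1}P_- .
$$

Then $y^2=\Delta$ and $g=(y-P_0)/(2P_+)$, so this is the hyperelliptic curve of [1]. The integrand studied there is

$$
\mathcal M=\frac{(\mathbf 1^\top\psi)(\phi\rho)}{\phi\psi}\;\frac{d\log g}{d\lambda},
$$

where $\psi$ and $\phi$ are right and left eigenvectors of $M(g)$ for the eigenvalue $\lambda$.

Put $\delta=\alpha-\beta$, so that the mean current is $J=\rho_1\delta$. Let $X(\lambda)=A_{11}$, which is the characteristic polynomial of $M$ with its first row and column deleted. Define the polynomials

$$
T=\alpha\chi_\alpha+\beta\chi_\beta+\delta^2X,\qquad W=4\alpha\beta\,\chi_\alpha\chi_\beta .
$$

Let $Z$ be the list of pairs $(\lambda_*,g_*)$ of the following two kinds:

- $\lambda_*\ne0$ is an eigenvalue of $K_\alpha$ with right eigenvector $\psi$, and $g_*=b\psi/(\alpha\psi_1)$;
- $\lambda_*\ne0$ is an eigenvalue of $K_\beta$ with left eigenvector $\phi$, and $g_*=\beta\phi_1/(\phi a)$.

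These are the "non-trivial zeros" of [1], because the two modified generators used there are $M_\times=K_\alpha$ and $M_\times^{\rm R}=DK_\beta^\top D^{-1}$.

Finally, let $o$ be the point $(\lambda,g)=(0,1)$. For a point $p$ of the curve with $\lambda(p)$ finite, put

$$
\omega_p=\frac{y+y(p)}{2y}\,\frac{d\lambda}{\lambda-\lambda(p)} .
$$

**Theorem 2.** *(a) One has*

$$
\mathcal M=\frac{\rho_1(g-1)^2}{2g\lambda^2}\left(\delta-\frac{T(\lambda)}{y}\right),\qquad T^2-\delta^2\Delta=W. \tag{13}
$$

*(b) Suppose also that $K_\alpha$ and $K_\beta$ each have simple spectrum, and that every $g_*$ is finite and non-zero. Then the points of $Z$ lie on the curve, and*

$$
d\log\mathcal M=C(\lambda)\frac{d\lambda}{y}+\frac{2\,dg}{g-1}-\frac{dg}{g}-\frac{dy}{y}-2\omega_o+\sum_{p\in Z}\omega_p . \tag{14}
$$

*Here $C=\sum_{\ell=1}^{n-1}c_\ell\lambda^{\ell-1}$ is the quotient in the polynomial division of $\delta(2T'\Delta-T\Delta')$ by $2W$. In particular, the $c_\ell$ are real and are rational functions of the rates.*

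Equation (14), with unspecified $c_\ell$, is [1, Proposition 2]. The hypotheses of (b) are among those assumed there.

### Proof of (a)

On the curve, $A$ has rank at most one and $M(g)A=AM(g)=\lambda A$. Also $F_\lambda\,d\lambda+y\,d\log g=0$, so $F_\lambda$ vanishes at only finitely many points. At the other points the spectral projector $\psi\phi/(\phi\psi)$ equals $A/F_\lambda$. Using (4), we obtain

$$
\mathcal M=-\frac{\mathbf 1^\top A\rho}{y}
=-\frac{\mathbf 1^\top M(g)AM(g)\rho}{\lambda^2y}
=\frac{\rho_1h}{\lambda^2y}\,v_\alpha Au_\beta . \tag{15}
$$

We compute the last factor by polarizing (6). Put $T_{z,z'}=z\chi_z+z'\chi_{z'}+(z-z')^2X$. Since $(v_z-v_{z'})A(u_z-u_{z'})=(z-z')^2X$, equation (6) with $F=0$ gives

$$
v_zAu_{z'}+v_{z'}Au_z=-T_{z,z'} .
$$

Direct expansion and Jacobi's formula $\partial_gF=-\operatorname{tr}(A\,\partial_gM(g))$ give

$$
v_zAu_{z'}-v_{z'}Au_z=(z-z')\,(g^{-1}bAe_1-g\,e_1^\top Aa)=(z-z')\,y .
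$$

Adding the two equations,

$$
2\,v_zAu_{z'}=(z-z')\,y-T_{z,z'}. \tag{16}
$$

With (15), this proves the first identity in (13). Because $A$ has rank at most one,

$$
(v_\alpha Au_\beta)(v_\beta Au_\alpha)=(v_\alpha Au_\alpha)(v_\beta Au_\beta).
$$

By (16) and (6), this is the second identity. ∎

### Proof of (b)

At a point of $Z$ of the first kind, $v_\alpha\psi=0$. So $M(g_*)\psi=\lambda_*\psi$ by (5), and the point lies on the curve. There, either $A=0$ or the eigenspace is the line spanned by $\psi$. In both cases the columns of $A$ are multiples of $\psi$, so $v_\alpha A=0$.

In the same way, a point of the second kind has $\phi u_\beta=0$, lies on the curve, and satisfies $Au_\beta=0$. At $o$, the matrix $A$ is a multiple of $\rho\mathbf 1^\top$, so $v_\beta A=0$ and $Au_\alpha=0$. Now (16) gives

$$
T(\lambda(p))=\delta\,y(p)\quad(p\in Z),\qquad T(0)=-\delta\,y(o). \tag{17}
$$

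By (13), it suffices to prove

$$
d\log\frac{T-\delta y}{\lambda^2}=C\,\frac{d\lambda}{y}-2\omega_o+\sum_{p\in Z}\omega_p . \tag{18}
$$

*Case $\delta\neq0$.* From $(T-\delta y)(T+\delta y)=W$ and $y^2=\Delta$ we get

$$
\frac{d}{d\lambda}\log(T-\delta y)=\frac{W'}{2W}+\frac Ry,\qquad
R:=\frac{\delta(2T'\Delta-T\Delta')}{2W}=\frac1\delta\left(T\,\frac{W'}{2W}-T'\right).
$$

Both $K_\alpha$ and $K_\beta$ have the eigenvalue $0$, since $\mathbf 1^\top K_\alpha=0$ and $K_\beta\rho=0$. The factorization of $W$ and (17) therefore give the partial fractions

$$
\frac{W'}{2W}=\frac1\lambda+\sum_{p\in Z}\frac1{2(\lambda-\lambda(p))},\qquad
R=C-\frac{y(o)}{\lambda}+\sum_{p\in Z}\frac{y(p)}{2(\lambda-\lambda(p))}.
$$

This proves (18). Since $\deg T=n$ and $\deg\Delta=\deg W=2n$, the leading terms of $2T'\Delta-T\Delta'$ cancel, and $\deg C\le n-2$.

*Case $\delta=0$.* Here $C=0$ and $T=2\alpha\chi_\alpha$. Each non-zero eigenvalue $\lambda_*$ of $K_\alpha=K_\beta$ gives a point $p$ of the first kind and a point $p'$ of the second. For any $z\notin\{0,\alpha\}$, equation (16) gives

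$$
(\alpha-z)\,y(p)=T_{\alpha,z}(\lambda_*)=(z-\alpha)\,y(p').
$$

So $y(p')=-y(p)$, and $\omega_p+\omega_{p'}=d\lambda/(\lambda-\lambda_*)$. The same argument at $o$ gives $y(o)=0$, so $2\omega_o=d\lambda/\lambda$. Both sides of (18) thus equal $d\log(\chi_\alpha/\lambda^2)$. ∎

### Consequences

**Poles and zeros.** Let $p_1,\dots,p_{2n}$ be the points with $y=0$, and let $\infty_\pm$ be the two points with $\lambda=\infty$. The form $\omega_p$ has residue $1$ at $p$ and $-\frac12$ at $\infty_\pm$. The form $dy/y$ has residue $1$ at each $p_i$ and $-n$ at $\infty_\pm$. Taking residues in (14) gives the divisor found in [1]:

$$
\operatorname{div}\mathcal M=2g^{-1}(1)-g^{-1}(0)-g^{-1}(\infty)-2o+2\infty_++2\infty_--\sum_{i=1}^{2n}p_i+\sum_{p\in Z}p,
$$

where the fibres of $g$ are counted with multiplicity.

**The reversible integrand.** In the reversible case $\delta=0$ and $y=(g-g^{-1})P$, so (13) becomes

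$$
\mathcal M=\frac{1-g}{1+g}\,\frac{\kappa\chi}{\lambda^2P}.
$$

With (11), this is the formula for $\mathcal M$ given in [1].

**The law of $Q_t$.** For large real $\lambda$ we have $P_\pm\neq0$ and $P_0>|P_+|+|P_-|$. So $F(\lambda,\cdot)$ has one root $g_<$ inside the unit circle and one root $g_>$ outside it. By (1), the Laplace transform of $\mathbb P(Q_t=Q)$ is

$$
\frac1{2\pi i}\oint_{|g|=1}\frac{\mathbf 1^\top A\rho}{F}\,\frac{dg}{g^{Q+1}}.
$$

The entries of $A$ are linear combinations of $g^{-1},1,g$, so $\mathbf 1^\top A\rho/F$ is bounded near $g=0$ and $g=\infty$. A single residue and (15) give

$$
\int_0^\infty e^{-\lambda t}\,\mathbb P(Q_t=Q)\,dt=
\begin{cases}
\ \ \,g_>^{-Q}\,\mathcal M(\lambda,g_>),&Q\ge1,\\
-g_<^{-Q}\,\mathcal M(\lambda,g_<),&Q\le-1 .
\end{cases}
$$

Thus (13) determines the law of $Q_t$.

## 4. The sign conjecture is false

On numerical evidence, [1] conjectures that every $c_\ell$ has the sign of $J$. Take $n=3$ and $S_{\rm in}=S_{\rm out}=\{2\}$. Let every rate be $1$, except that the rate from $1$ to $3$ is $13$:

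$$
M(g)=\begin{pmatrix}-14&g^{-1}&1\\ g&-2&1\\ 13&1&-2\end{pmatrix},\qquad \rho=\tfrac1{15}(1,5,9)^\top .
$$

Then $\alpha=1$, $\beta=5$, $\delta=-4$ and $J=-4/15$. The polynomials are

$$
\begin{aligned}
P_0&=\lambda^3+18\lambda^2+45\lambda+14, & \Delta&=P_0^2-52,\\
\chi_\alpha&=\lambda(\lambda^2+16\lambda+27), & 5\chi_\beta&=\lambda(5\lambda^2+64\lambda+119),\\
X&=\lambda^2+4\lambda+3, & T&=6\lambda^3+96\lambda^2+210\lambda+48 .
\end{aligned}
$$

Dividing $\delta(2T'\Delta-T\Delta')=-96\lambda^7-2688\lambda^6+\cdots$ by $2W=40\lambda^6+1152\lambda^5+\cdots$ gives

$$
c_2=-\frac{12}{5},\qquad c_1=\frac{48}{25}.
$$

So $c_1>0$ while $J<0$.

The example is non-degenerate. The non-zero eigenvalues of $M$, $K_\alpha$ and $K_\beta$, and the zeros of $F_\lambda=P_0'$, are respectively

$$
-3,\,-15;\qquad -8\pm\sqrt{37};\qquad \tfrac15\bigl(-32\pm\sqrt{429}\bigr);\qquad -6\pm\sqrt{21}.
$$

These eight numbers are distinct. None is a zero of $\Delta$, because none of the fields they individually generate contains $\sqrt{13}$. In particular, $\Delta$ has simple zeros. Since $c_1$ and $J$ are continuous in the rates, the conjecture fails on an open set of rates.
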